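\documentclass[envcountsame,11pt]{llncs}
\usepackage{amsmath,amssymb,graphicx}

\newcommand{\TMR}{\ensuremath{\mathbf{TMR}}}
\newcommand{\TPR}{\ensuremath{\mathbf{TPR}}}
\newcommand{\TIR}{\ensuremath{\mathbf{TIR}}}
\newcommand{\PMR}{\ensuremath{\mathbf{PMR}}}
\newcommand{\PPR}{\ensuremath{\mathbf{PPR}}}
\newcommand{\PIR}{\ensuremath{\mathbf{PIR}}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Av}[1]{\mathrm{Av}_{#1}}
\newcommand{\uh}{\upharpoonright}
\newcommand{\prefx}{\sqsubseteq}

\begin{document}

\title{A short proof of the separations of\\ non-monotonic randomness notions\\
{\small }}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A gambler who bets on a binary sequence may have to visit its bits from left to right, or may follow a computable permutation or injection, and her bets may be given by a total or by a partial computable function. Bienvenu, H\"olzl, Kr\"aling and Merkle determined all inclusions between the six resulting randomness notions. Their proof combines six theorems on the Kolmogorov complexity of initial segments, among them lower bounds due to Merkle and to Muchnik.

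We give a short, self-contained proof of the whole classification that makes no use of Kolmogorov complexity. Two of the three separations needed come from a single construction, which keeps one bit in each block predictable from the remaining bits. Choosing the last bit gives one separation, and choosing the first bit gives the other. The third follows by finite extensions, without any estimates.
\end{abstract}

\section{Introduction}

One way to say that an infinite binary sequence is random is that no effective gambler can become arbitrarily rich by placing fair bets on its bits~\cite{DH,Nies}. The notion obtained depends on what the gambler may do. Total computable strategies that move from left to right define computable randomness. Strategies that select each position in the light of the bits already seen define Kolmogorov-Loveland randomness~\cite{MSU}, which a recent preprint of Liu and Meng~\cite{LM} separates from Martin-L\"of randomness.

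Between these two models lie the non-adaptive strategies of Miller and Nies~\cite{MN}, studied further by Kastermans and Lempp~\cite{KL}. Here the order of play is fixed beforehand. It is the identity, a computable permutation or a computable injection, and the bets are total or partial computable. This gives the six classes of Figure~\ref{fig}, which are defined in Section~\ref{sec:def}. The equality $\TMR=\TPR$ goes back to Buhrman et al.~\cite{Buhrman}. Bienvenu, H\"olzl, Kr\"aling and Merkle~\cite{BHKM} completed the picture by proving
\[
\PPR\not\subseteq\TIR,\qquad \TIR\not\subseteq\PMR,\qquad \PMR\not\subseteq\PPR .
\]

\begin{figure}[ht]
\centering
\setlength{\fboxsep}{2ex}
\framebox{%
\begin{tabular}{r|ccccc}
 & monotonic && permutation && injection\\ \hline
total\, & \TMR & $=$ & \TPR & $\supsetneq$ & \TIR\\
 & \rotatebox{90}{$\subsetneq$} && \rotatebox{90}{$\subsetneq$} && \rotatebox{90}{$\subsetneq$}\\
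partial\, & \PMR & $\supsetneq$ & \PPR & $\supsetneq$ & \PIR
\end{tabular}}
\caption{The six classes and their inclusions}\label{fig}
\end{figure}

In~\cite{BHKM}, each separation takes two theorems: one class contains a sequence of low Kolmogorov complexity, and the other class contains none. The second separation thus depends on Merkle's theorem that no member of \PMR\ has logarithmic complexity~\cite{Merkle}. The third depends on two theorems of Muchnik~\cite{MSU}.

We replace the four theorems behind these two separations by one construction. Call two candidates for a block of bits \emph{twins} if they differ only at one marked position. While we diagonalize against approximations of the opposing strategies, our candidate for the block keeps changing. We add one more opponent, who bets on the twins of our earlier candidates. Defeating her too ensures that the twin of the final candidate is never listed, so the marked bit can be recovered from the other bits by waiting. She needs very little capital, provided that there are few candidates. Each of the two separations is thereby reduced to a count, and in both the winning strategy just doubles its capital once per block. For $\PPR\not\subseteq\TIR$ we keep the case distinction of~\cite{BHKM}, but remove the complexity estimates on both sides. We prove everything that we use. The complexity bounds of~\cite{BHKM,Merkle,MSU}, which are of interest in themselves, are bypassed and not reproved.

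Several ingredients are borrowed. Diagonalizing against a weighted sum of martingales is standard~\cite{DH,Nies}, and averaging with savings is from~\cite{Buhrman,KL}. Our two counts adapt the observations behind the low-complexity sequences of~\cite{BHKM} and~\cite{MSU}: an average depends only on which small positions are ever visited, and a diagonalizing path depends only on where the martingales diverge. Conceding a summable amount of capital in exchange for a choice of blocks is the idea of Ku\v{c}era-G\'acs coding, which Merkle and Mihailovi\'c~\cite{MM} used to build an autoreducible computably random sequence. A strategy that postpones one bit, paired with a bet on the sequences where that strategy is wrong, is used for another purpose by Petrovi\'c~\cite{Petrovic}. To our knowledge, the construction of Section~\ref{sec:twins} and its two applications are new.

\paragraph{Notation.}
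Words are finite binary strings, $\epsilon$ is the empty word, and positions are numbered from~$0$. We write $u\prefx v$ if $u$ is a prefix of~$v$, and $A\uh m$ for the first $m$ bits of~$A$. The set of infinite sequences extending $u$ is~$[u]$. Means are taken with respect to the uniform measure.

\section{Non-adaptive strategies and randomness}\label{sec:def}

\begin{definition}
A \textbf{martingale} is a partial function $d$ from words to nonnegative rationals such that, whenever one of $d(u0)$, $d(u1)$ is defined, so are the other and $d(u)$, and $2d(u)=d(u0)+d(u1)$. A \textbf{supermartingale} is a total function $D$ from words to nonnegative rationals with $2D(u)\geq D(u0)+D(u1)$ for all~$u$.
\end{definition}

The \textbf{greedy path} of a supermartingale $D$ from a word $w$ is obtained by repeatedly appending the bit that gives the smaller value of~$D$, with ties resolved in favor of~$0$. From $w$ onwards, $D$ does not increase along this path.

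\begin{definition}
An \textbf{injection strategy} $b=(d,\pi)$ consists of a martingale $d$ and a computable injection $\pi:\N\to\N$. It is a \textbf{permutation strategy} if $\pi$ is onto, and \textbf{monotonic} if $\pi$ is the identity. It is called total or partial computable if $d$ is. Its capital on a sequence $X$ after $t$ rounds is
\[
b_t(X)=d\bigl(X(\pi(0))\ldots X(\pi(t-1))\bigr).
\]
It \textbf{succeeds} on $X$ if these values are all defined and are unbounded.
\end{definition}

Rescaling does not affect success, so strategies will have $d(\epsilon)=1$. The classes \TMR, \TPR\ and \TIR\ consist of the sequences on which no total computable monotonic, permutation or injection strategy, respectively, succeeds. Partial computable strategies give \PMR, \PPR\ and \PIR\ in the same way. (Allowing $\pi$ to be partial would change nothing, since success needs infinitely many rounds.)

\section{Building a sequence with predictable bits}\label{sec:twins}

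Throughout this section we are given supermartingales $M_{i,s}$, computable uniformly in $i,s\in\N$, with $M_{i,s}(\epsilon)=1$. We assume that for all $i$ and $u$ the value $M_{i,s}(u)$ is eventually constant in~$s$, and call its limit $M_i(u)$. Our aim is a sequence along which every $M_i$ is bounded, but some of whose bits can be predicted.

We first merge the opponents, letting the $i$-th one enter after length~$2^i$:
\[
D_s(u)=\sum_{i\geq 0}2^{-i-2}\cdot
\begin{cases}
1&\text{if } |u|\leq 2^i,\\
2^{-2^i}M_{i,s}(u)&\text{if } |u|>2^i.
\end{cases}
\]
Each summand is a supermartingale, because $M_{i,s}(u)\leq 2^{|u|}$. On words of length at most $2^{k+1}$, only the $M_{i,s}$ with $i\leq k$ are used. Hence the $D_s$ are uniformly computable supermartingales, and on each word they settle to the value of a supermartingale $D$ with $D(\epsilon)=1/2$. If $D$ is bounded along a sequence, then so is every~$M_i$.

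Next we computably mark one position $p_k$ in each block $[2^k,2^{k+1})$. Two words of length $2^{k+1}$ are \textbf{twins} if they differ exactly at~$p_k$. For each word $w$ of length $n=2^k$, we enumerate a set $S_w$ of extensions of $w$ of length~$2n$. Call a stage $s$ \textbf{active} if $s=0$, or if $D_s$ and $D_{s-1}$ differ on some word of length at most~$2n$. At an active stage~$s$ we do the following.
\begin{enumerate}
\item For $w\prefx u$ and $|u|\leq 2n$, let $H_s(u)$ be the fraction of the extensions of $u$ of length $2n$ whose twin entered $S_w$ before stage~$s$. On these words $H_s$ satisfies the martingale equation.
\item Let $v_s$ be the word of length $2n$ on the greedy path of $D_s+H_s$ from~$w$. Put $v_s$ into $S_w$, unless its twin is already there.
\end{enumerate}
There are finitely many active stages. The set $S_w$ is computably enumerable uniformly in~$w$, and it never contains two twins.

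\begin{proposition}\label{prop:twins}
Suppose that $|S_w|\leq(2n+1)^{k+1}$ whenever $|w|=n=2^k$. Then there is a sequence $A\notin\PPR$ along which every $M_i$ is bounded. If each $p_k$ is the last position of its block, then moreover $A\notin\PMR$.
\end{proposition}

\begin{proof}
The numbers $\delta_k=(2^{k+1}+1)^{k+1}\,2^{-2^k}$ are summable. Fix $k_0$ with $\sum_{k\geq k_0}\delta_k<1/2$, and take the first $2^{k_0}$ bits of $A$ from the greedy path of $D$ from~$\epsilon$. Suppose that $k\geq k_0$ and that $w=A\uh 2^k$ has been chosen with
\[
D(w)\leq \frac12+\sum_{k_0\leq j<k}\delta_j .
\]
Let $s$ be the last active stage in the enumeration of~$S_w$. Then $D_s=D$ on words of length at most~$2^{k+1}$, and $H_s(w)\leq|S_w|\,2^{-2^k}\leq\delta_k$. So for $w\prefx u\prefx v_s$,
\[
D(u)+H_s(u)\leq D(w)+\delta_k<1 .
\]
In particular $H_s(v_s)<1$. This means that the twin of $v_s$ has not been enumerated, so $v_s\in S_w$. We put $A\uh 2^{k+1}=v_s$, which maintains the inductive bound. Thus $D<1$ along~$A$.

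Now consider the permutation strategy that reads the bits from left to right, except that it postpones each $p_k$ to the end of its block. It bets only at the positions $p_k$ with $k\geq k_0$. On reaching $p_k$ it knows $w=A\uh2^k$, and it knows that $A\uh 2^{k+1}$ is one of two twins. It waits until one of them appears in $S_w$, and stakes its whole capital accordingly. The correct twin does appear and the other does not, so the capital doubles for every $k\geq k_0$. If each $p_k$ is last in its block, this strategy is monotonic.\qed
\end{proof}

\section{Randomness for total computable strategies}

\subsection{$\TMR=\TPR$: averaging round by round}

The next lemma is the averaging argument of~\cite{Buhrman,KL}, stated so as to show the effect of a single round.

\begin{lemma}\label{lem:av}
For a total computable injection strategy $b=(d,\pi)$ there are total martingales $E_0=1,E_1,E_2,\ldots$, all with initial value~$1$, such that:
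\begin{itemize}
\item[(i)] $E_t$ is uniformly computable from $\pi(0),\ldots,\pi(t-1)$ and the values of $d$ on words of length at most~$t$;
\item[(ii)] $E_{t+1}(u)=E_t(u)$ unless $\pi(t)<|u|$;
\item[(iii)] the martingale $\Av{b}=\lim_t E_t$ is unbounded along every sequence on which $b$ succeeds.
\end{itemize}
\end{lemma}

\begin{proof}
Divide the capital among accounts $j=1,2,\ldots$. Account $j$ holds $2^{-j}b_t(X)$ until this amount is at least~$1$ for the first time, and is then frozen. Let $c_t(X)$ be the sum of all accounts after $t$ rounds, and let $E_t(u)$ be the mean of $c_t$ over~$[u]$. Only accounts $j\leq t$ can be frozen by then, so $c_t$ is rational-valued and (i) holds.

The difference $c_{t+1}-c_t$ is the gain from a fair bet on $X(\pi(t))$. If $\pi(t)\geq|u|$, this bit is independent of the first $|u|$ bits together with the bits read earlier, so the gain has mean $0$ over~$[u]$. This proves~(ii). As $\pi$ is injective, $E_t(u)$ is eventually constant.

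Let $b$ succeed on $A$ and let $r\in\N$. After finitely many rounds, which read only some prefix $u$ of~$A$, the first $r$ accounts are frozen. Then $c_t\geq r$ on all of $[u]$ for all large~$t$, so $\Av{b}(u)\geq r$.\qed
\end{proof}

If $\pi$ is a permutation, then $\Av{b}(u)=E_t(u)$ as soon as the first $t$ rounds have visited all positions below~$|u|$. In this case $\Av{b}$ is computable, and it follows that $\TMR=\TPR$.

\subsection{The class \TIR: predicting the last bit}

For an injection, $\Av{b}$ need not be computable, but its approximations rarely change.

\begin{theorem}\label{thm:tir}
There is a sequence in $\TIR\setminus\PMR$.
\end{theorem}

\begin{proof}
List effectively all pairs $(d_i,\pi_i)$ of partial computable functions, from words to rationals and from $\N$ to~$\N$. Given $i$ and~$s$, take the largest $t\leq s$ for which $s$ steps of computation show that $\pi_i(0),\ldots,\pi_i(t-1)$ are defined and distinct, and that $d_i$ is defined on all words of length at most $t$ and is a martingale there with initial value~$1$. These finite data extend to a total computable injection strategy, so they determine a martingale $E_t$ by Lemma~\ref{lem:av}(i). Let $M_{i,s}=E_t$, or $M_{i,s}=1$ if there is no such~$t$.

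The number $t$ does not decrease with~$s$. By Lemma~\ref{lem:av}(ii), $M_{i,s}$ changes on the words of length at most $m$ only when a new position below $m$ is visited, hence at most $m$ times. So the limits $M_i$ exist, and they include $\Av{b}$ for every total computable injection strategy~$b$.

Mark the last position of each block. For $|w|=n=2^k$, the number of active stages, and hence $|S_w|$, is at most $1+2n(k+1)\leq(2n+1)^{k+1}$. Proposition~\ref{prop:twins} gives $A\notin\PMR$ along which every $M_i$ is bounded. By Lemma~\ref{lem:av}(iii), $A\in\TIR$.\qed
\end{proof}

\section{Randomness for partial computable strategies}

\subsection{The class \PMR: predicting the first bit}

Partial martingales can cause exponentially many active stages. But if we mark the first position of a block, then enumerating a candidate only reinforces our choice of its first bit, and this keeps the number of candidates small.

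\begin{theorem}\label{thm:pmr}
There is a sequence in $\PMR\setminus\PPR$.
\end{theorem}

\begin{proof}
List effectively all partial computable functions $d_i$ from words to rationals. Say that $u$ is \emph{settled for $i$ at stage $s$} if, for all $u'\prefx u$, the values of $d_i$ at $u'$, $u'0$ and $u'1$ converge within $s$ steps and obey the martingale conditions, with $d_i(\epsilon)=1$. This property passes to prefixes of $u$ and to later stages. Put $M_{i,s}(\epsilon)=1$ and, for a bit~$x$,
\[
M_{i,s}(ux)=
\begin{cases}
d_i(ux)&\text{if $u$ is settled for $i$ at stage $s$,}\\
0&\text{otherwise.}
\end{cases}
\]
These are supermartingales as required in Section~\ref{sec:twins}. If $d_i$ is a martingale with initial value~$1$ that is defined along a sequence, then $M_i=d_i$ along it. So any sequence along which all $M_i$ are bounded is in \PMR. Mark the first position of each block. It remains to check the hypothesis of Proposition~\ref{prop:twins}.

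Let $|w|=n=2^k$. To an active stage $s$ assign the tuple $(\ell_0,\ldots,\ell_k)$, where $\ell_i$ is the number of proper prefixes of $v_s$ that are settled for $i$ at stage~$s$. There are at most $(2n+1)^{k+1}$ tuples. We show that active stages $s<s'$ with the same tuple have $v_s=v_{s'}$.

Let $u$ be a common proper prefix of $v_s$ and $v_{s'}$. At either stage, $u$ is settled for $i\leq k$ exactly if $|u|<\ell_i$. Therefore
\begin{equation}\label{eq:agree}
D_s(u0)=D_{s'}(u0)\quad\text{and}\quad D_s(u1)=D_{s'}(u1).
\end{equation}
This applies to $u=w$. As settled words stay settled, $D_r(w0)$ and $D_r(w1)$ are even constant for $s\leq r\leq s'$.

Let $x$ be the bit with $wx\prefx v_s$, and let $y=1-x$. The twin of an extension of $wx$ extends~$wy$. So enumerating an extension of $wx$ leaves $H$ unchanged on $wx$ and its extensions, and can only increase $H(wy)$. By induction on the active stages $r\in[s,s']$, every $v_r$ therefore extends~$wx$, and $H_r=H_s$ on $wx$ and its extensions. Together with~\eqref{eq:agree}, this shows that from $wx$ onwards the greedy paths at stages $s$ and $s'$ compare the same two numbers at every step. Hence $v_s=v_{s'}$.\qed
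\end{proof}

\subsection{The class \PPR: following computable paths}

The following fact is derived in~\cite{BHKM} from a complexity bound. It has a direct proof, and it is all we need to know about the power of injections.

\begin{lemma}\label{lem:g}
Some total computable injection strategy $g$ succeeds on every computable sequence.
\end{lemma}

\begin{proof}
Let $\varphi_0,\varphi_1,\ldots$ effectively list the partial computable $\{0,1\}$-valued functions. Let $\pi$ enumerate, without repetition, the infinitely many positions $p=\langle e,j\rangle$ for which $\varphi_e(p)$ converges. Open an account of $2^{-e-1}$ for each~$e$. At position $p=\langle e,j\rangle$, stake all of account $e$ on the value $\varphi_e(p)$. On a sequence computed by $\varphi_e$, account $e$ doubles infinitely often and never loses.\qed
\end{proof}

We now let $g$ gain along computable paths, much as is done for probabilistic martingales in~\cite{BDS}. In between we defeat one permutation strategy at a time, by the case distinction of~\cite{BHKM}.

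\begin{theorem}\label{thm:ppr}
There is a sequence in $\PPR\setminus\TIR$.
\end{theorem}

\begin{proof}
We maintain a word $w$ and a total computable martingale $D$ that is less than $1$ on all prefixes of~$w$, starting with $w=\epsilon$ and $D=0$. The class
\[
P=\{X\in[w] : D(X\uh m)<1\text{ for all }m\}
\]
is effectively closed. It has a computable member, namely the greedy path of $D$ from~$w$. Each step will shrink~$P$.

List the partial computable permutation strategies, not necessarily effectively, and let $b=(d,\pi)$ be the $k$-th. At step $k$ we first extend $w$ along the greedy path, so far that $g$ reaches a capital above $k$ while reading only bits of~$w$. This is possible by Lemma~\ref{lem:g}. For the resulting class $P$ there are two cases.

\smallskip
Case 1: $b_t(X)$ is undefined for some $X\in P$ and some~$t$. Extend $w$ along $X$ beyond the positions $\pi(0),\ldots,\pi(t-1)$. Then $b_t$ is undefined on all of~$[w]$.

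\smallskip
Case 2: all $b_t$ are defined on all of~$P$. Then for each word $u$, either $d(u0)$ and $d(u1)$ converge, or $P$ misses the clopen set
\[
\{X : X(\pi(0))\ldots X(\pi(|u|-1))=u\}.
\]
Both events are computably enumerable, the second by compactness. We define a total computable martingale $d'$ with $d'(\epsilon)=1$ by waiting, at each~$u$, for one of them. If convergence is seen first and $d(u)>0$, let $d'(ux)=d'(u)\,d(ux)/d(u)$ for $x=0,1$. Otherwise let $d'(ux)=d'(u)$. The second event never occurs for a word read from a member of~$P$, so $b'=(d',\pi)$ and $b$ have the same capitals on~$P$.

Since $\pi$ is a permutation, $\Av{b'}$ is computable. Replace $D$ by $D+\alpha\Av{b'}$, with a rational $\alpha>0$ so small that the sum is less than $1$ on all prefixes of~$w$. Along each member of the new class, $\Av{b'}$ is bounded by $1/\alpha$. By Lemma~\ref{lem:av}(iii), $b'$ does not succeed on it, and hence neither does~$b$.

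\smallskip
The successive classes are nonempty, compact and nested, so they have a common member~$A$. No partial computable permutation strategy succeeds on~$A$, whereas $g$ does.\qed
\end{proof}

Putting the three sequences together gives the classification.

\begin{theorem}[Bienvenu, H\"olzl, Kr\"aling and Merkle~\cite{BHKM}]
We have
\begin{enumerate}
\item $\PPR\not\subseteq\TIR$,
\item $\TIR\not\subseteq\PMR$,
\item $\PMR\not\subseteq\PPR$.
\end{enumerate}
The inclusions between the six classes are exactly those that follow from Figure~\ref{fig} by transitivity.
\end{theorem}

\begin{proof}
The three statements are Theorems~\ref{thm:ppr}, \ref{thm:tir} and~\ref{thm:pmr}. We have seen that $\TMR=\TPR$, and the definitions give the two chains
\[
\PIR\subseteq\PPR\subseteq\PMR\subseteq\TMR
\qquad\text{and}\qquad
\PIR\subseteq\TIR\subseteq\TMR .
\]
By statements 1 and~2, \TIR\ is incomparable with both \PPR\ and \PMR. So none of these three classes equals the least class \PIR\ or the greatest class \TMR. Statement~3 separates the remaining pair.\qed
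\end{proof}

\end{document}
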